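\documentclass[]{article}

\usepackage{amsmath,amssymb,amsfonts}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\trace}{trace}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bew}{\noindent\underline{Proof.}\ }
\newcommand{\eb}{\phantom{zzz}\hfill{$\square $}\smallskip}

\title{Maximal finite subgroups and a minimal product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Coulangeon and Nebe which realises every maximal finite group of units of a maximal order in a simple $\QQ$-algebra as the automorphism group of a well rounded minimal class. The class is found in one step, by minimising the product of the values of an invariant form on a fixed finite set of lattice vectors. No result from Voronoi theory is used.
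\end{abstract}

\section{Introduction}

Let $\Lambda$ be a maximal order in a simple $\QQ$-algebra and let $G$ be a maximal finite subgroup of $\Lambda^{\times}$. Developing an idea of Ryshkov, Coulangeon and Nebe \cite[Theorem 6.5]{CN} showed that $G$ is the automorphism group of a \emph{well rounded minimal class} in which the $G$-invariant forms fill a single ray. They used this to tell apart the unit groups of certain non-conjugate orders. The purpose of this note is to prove their theorem, for all algebras, lattices and weights, by an elementary argument of about one page.

The main task is to find a \emph{$G$-perfect} form, that is, an invariant form which is determined among invariant forms, up to a scalar, by its minimal vectors. In \cite{CN} such a form is provided by Opgenorth's Voronoi theory for dual cones \cite[Proposition 1.8]{Opg}, which extends \cite{Koe} and \cite{BMS}. Its hypothesis is checked with Minkowski's convex body theorem, and a further deformation argument gives well roundedness. The later treatment of unit groups in \cite{BCNS} also relies on \cite{Opg}. The most direct account known to us is Sch\"urmann's \cite{Sch}, written for $\ZZ^n$ without weights. There a volume estimate bounds the minimal vectors of all forms of minimum $1$ and bounded trace. It follows that the Ryshkov polyhedron \cite{Rys} is locally finite, and the $G$-perfect forms appear as the vertices of a linear section of it.

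Our argument is modelled on an older fact, due to Korkine and Zolotareff \cite{KZ}: a form of least determinant among those of given minimum is perfect (see \cite{Sch} for a proof by concavity, and \cite{BM} for the equivariant version). One needs reduction theory to see that the least determinant is attained. We replace the determinant by the product
$$p(F)=\prod_{b\in B}F[b]$$
over a finite set $B$ of lattice vectors whose values determine the form $F$. All factors will be at least $1$, so a bound on $p(F)$ is a bound on $F$, and the minimum exists by plain compactness. The concavity argument shrinks to the identity $(a+h)(a-h)=a^2-h^2$. A single perturbation of a single form then yields both perfection and well roundedness. In particular we need no dual cones, no iteration in the manner of Voronoi, no polyhedral structure and no volume estimate.

We have not found this use of $p$ in the literature. The other ingredients are known. The set on which we minimise is Ryshkov's, and it is a standard principle that a strictly concave function, here $\log p$, can only be minimal at extreme points. Lemma \ref{pos} is the admissibility condition of \cite{Koe,Opg}, obtained by Dirichlet's pigeonhole argument, and the averaged form (\ref{Hu}) is borrowed from the proof of \cite[Lemma 6.4]{CN}.

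Section \ref{forms} recalls the definitions needed to state the theorem. The proof is in Section \ref{main}, and Section \ref{ex} illustrates it.

\section{Forms and minimal classes}\label{forms}

The notation is that of \cite{CN}. Let $K$ be a finite dimensional division algebra over $\QQ$, let $V=K^n$ as a right $K$-space, and put $A=M_n(K)=\End_K(V)$. Fix a maximal order $\OO$ of $K$ and a right $\OO$-lattice $L$ spanning $V$. The maximal orders of $A$ are the rings $\End_{\OO}(L)$, and their unit groups are the groups $\GL(L)=\{g\in A\mid gL=L\}$.

A subscript $\RR$ denotes extension of scalars. Identify $K_{\RR}$ with a product $\prod_j M_{m_j}(D_j)$, where $D_j\in\{\RR,\CC,\HH\}$. Then
$$A_{\RR}=\prod_j M_{nm_j}(D_j),\qquad V_{\RR}=\prod_j M_{nm_j,m_j}(D_j),$$
and we write $\dagger$ for conjugate transposition in each component. Let $\Sigma=\{F\in A_{\RR}\mid F^{\dagger}=F\}$ be the space of \emph{forms} and let $\mathcal P\subset\Sigma$ consist of those with positive definite components. Using the reduced trace of $A_{\RR}$ over $\RR$, put
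$$F[x]:=\trace(Fxx^{\dagger})\qquad (F\in\Sigma,\ x\in V_{\RR}).$$
This is a sum, with positive coefficients, of the numbers $y^{\dagger}F_jy$, where $y$ runs through the columns of the components $x_j$ of $x$. Hence the real quadratic form $x\mapsto F[x]$ determines $F$, and it is positive definite exactly when $F\in\mathcal P$. We have $(a^{\dagger}Fa)[x]=F[ax]$ for $a\in A$, and the unit matrix gives a Euclidean norm $\|x\|:=I_n[x]^{1/2}$.

\begin{definition}
A \emph{weight} is a $\GL(L)$-invariant function $\varphi:\mathbf P(K^n)\to\RR_{>0}$ with maximum $1$. We fix one and regard it as a function on $V-\{0\}$. For $F\in\mathcal P$ let $\min_L(F)$ be the least value of $\varphi(\ell)F[\ell]$ on $L-\{0\}$, and let $S_L(F)$ be the set of vectors at which it is taken.
\end{definition}

\begin{remark}\label{finite}
As in \cite{Ash,CN}, this definition rests on the fact that $\varphi$ takes only finitely many values. Consequently, for $F\in\mathcal P$ and $c>0$, only finitely many $\ell\in L-\{0\}$ satisfy $\varphi(\ell)F[\ell]\leq c$.
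\end{remark}

We recall the standard reason for this fact. Lattices over a maximal order are projective \cite[\S 21]{Rei}, so $L=(L\cap W)\oplus L'$ for every $K$-line $W$. By the Jordan--Zassenhaus theorem \cite[Theorem 26.4]{Rei} there are finitely many isomorphism types of $\OO$-lattices of a given rank. If two lines give the same pair of types, the isomorphisms of the summands combine to an element of $\GL(L)$ carrying one line to the other. So $\GL(L)$ has finitely many orbits on $\mathbf P(K^n)$.

\begin{definition}
Let $F\in\mathcal P$ and $S=S_L(F)$. The \emph{minimal class} of $F$ is
$$C=\Cl_L(F):=\{F'\in\mathcal P\mid S_L(F')=S\}.$$
It is \emph{well rounded} if $S$ contains a $K$-basis of $V$, and its \emph{automorphism group} is $\Aut_L(C):=\{g\in\GL(L)\mid gS=S\}$.
\end{definition}

\section{Maximal finite subgroups of $\GL(L)$}\label{main}

\begin{lemma}\label{pos}
If $F\in\Sigma$ satisfies $F[\ell]\geq 1$ for all $\ell\in L-\{0\}$, then $F\in\mathcal P$.
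\end{lemma}

\bew
The form $F$ is non-negative on $\QQ L=V$, hence on $V_{\RR}$. Choose $r>0$ such that $F[y]<1$ whenever $\|y\|<r$. If $F$ is not definite, its radical contains a vector $v$ with $\|v\|=r$. In the compact torus $V_{\RR}/L$, two of the points $v,2v,3v,\ldots$ are at distance less than $r$. So there is some $\ell=kv+y\in L$ with $k\geq 1$ and $\|y\|<r$. Then $\ell\neq 0$ and $F[\ell]=F[y]<1$, a contradiction.
\eb

Let $G\leq\GL(L)$ be finite and let $\mathcal F(G)$ be the space of all $F\in\Sigma$ with $g^{\dagger}Fg=F$ for every $g\in G$. For each $u\in A$ this space contains the form
\begin{equation}\label{Hu}
H_u:=\sum_{g\in G}(ug)^{\dagger}(ug),\qquad H_u[x]=\sum_{g\in G}\|ugx\|^2 .
\end{equation}
Choose a $\ZZ$-basis $b_1,\ldots,b_N$ of $L$ and let $B$ consist of the $b_i$ and the $b_i-b_j$ with $i<j$. By polarisation a form is determined by its values on $B$. Put
$$\mathcal R:=\{F\in\mathcal F(G)\mid \varphi(\ell)F[\ell]\geq 1\mbox{ for all }\ell\in L-\{0\}\},\qquad p(F):=\prod_{b\in B}F[b].$$

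\begin{proposition}\label{product}
The function $p$ attains a minimum on $\mathcal R$. Let $F$ be any point where it does so. Then $F\in\mathcal P$, and the only $H\in\mathcal F(G)$ which vanishes on
$$S:=\{\ell\in L-\{0\}\mid\varphi(\ell)F[\ell]=1\}$$
is $H=0$.
\end{proposition}

\bew
The set $\mathcal R$ is closed, and it contains a large multiple of the positive definite form $H_{I_n}$. Since $\varphi\leq 1$, every $F\in\mathcal R$ satisfies $1\leq F[b]\leq p(F)$ for all $b\in B$. So the sets $\{F\in\mathcal R\mid p(F)\leq c\}$ are compact, and the minimum is attained, say at $F$.

By Lemma \ref{pos} we have $F\in\mathcal P$. The numbers $\varphi(\ell)F[\ell]$ with $0\neq\ell\in L-S$ exceed $1$, and by Remark \ref{finite} only finitely many of them are below $2$. Hence there is some $\delta\in(0,1)$ with
$$(1-\delta)\,\varphi(\ell)F[\ell]\geq 1\quad\mbox{ for all } 0\neq\ell\in L-S .$$
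Let $H\in\mathcal F(G)$ vanish on $S$. As $F$ is positive definite, we may rescale $H$ so that $|H[x]|\leq\delta F[x]$ for all $x\in V_{\RR}$. The two forms $F\pm H$ agree with $F$ on $S$ and are at least $(1-\delta)F$ everywhere, so both lie in $\mathcal R$. Therefore
$$\prod_{b\in B}F[b]^2=p(F)^2\leq p(F+H)\,p(F-H)=\prod_{b\in B}\left(F[b]^2-H[b]^2\right).$$
All factors on the right are positive. This forces $H[b]=0$ for every $b\in B$, that is, $H=0$.
\eb

\begin{theorem}[{\cite[Theorem 6.5]{CN}}]\label{minmax}
Every maximal finite subgroup $G$ of $\GL(L)$ equals $\Aut_L(C)$ for a well rounded minimal class $C$ such that the span of $C\cap\mathcal F(G)$ has dimension $1$.
\end{theorem}

\bew
Take $F$ and $S$ from Proposition \ref{product} and put $C:=\Cl_L(F)$. The set $S$ is $G$-stable, because $F$ and $\varphi$ are $G$-invariant. It is not empty, since otherwise $H=F$ would vanish on it. So $\min_L(F)=1$, $S=S_L(F)$ and $G\leq\Aut_L(C)$.

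If $F'\in C\cap\mathcal F(G)$, then $F'-\min_L(F')F$ vanishes on $S$ and is therefore zero. Thus $C\cap\mathcal F(G)=\RR_{>0}F$.

If $u\in A$ annihilates $S$, then $H_u$ vanishes on $S$ by (\ref{Hu}). So $H_u=0$, which gives $u=0$. Every proper $K$-subspace of $V$ is annihilated by some non-zero $u\in A$, so $S$ spans $V$ and $C$ is well rounded.

The group $\Aut_L(C)$ therefore acts faithfully on the finite set $S$. It is thus a finite group containing $G$, and by maximality it equals $G$.
\eb

\begin{remark}
In this section we only used that $L$ is a full $\ZZ$-lattice in $V$ and that $\varphi$ is $G$-invariant with values in some interval $[m,1]$, $m>0$. Maximality of $G$ entered in the last line alone. So if $\Lambda$ is an arbitrary order in $A$, $L$ is a $\Lambda$-lattice in $V$ and $\varphi=1$, then every maximal finite subgroup of $\Lambda^{\times}$ equals $\Lambda^{\times}\cap\Aut_L(C)$ for a class $C$ as in Theorem \ref{minmax}.
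\end{remark}

Listing the well rounded classes up to equivalence, as is done for the tables of \cite{CN}, is a separate task. Voronoi's algorithm remains the tool for it.

\section{Examples}\label{ex}

In both examples $\varphi=1$.

\medskip
\noindent{\bf Example 1}\\
Let $K=\QQ$ and $L=\ZZ^2$ with its standard basis. For $G=\{\pm I_2\}$ the bound $p\geq 1$ is attained only at $x^2+xy+y^2$, whose class has the dihedral automorphism group of order $12$. For the group $G$ of the four diagonal sign matrices, $\mathcal R$ consists of the forms $ax^2+cy^2$ with $a,c\geq 1$, and $p=ac(a+c)$ is least at $x^2+y^2$. The class of this form has the dihedral automorphism group of order $8$. These are the two familiar maximal finite subgroups of $\GL_2(\ZZ)$.

\medskip
\noindent{\bf Example 2}\\
The product in Proposition \ref{product} cannot be replaced by the sum. Let $K=\QQ(\sqrt5)$, $n=1$ and $L=\OO$, with basis $1,\omega$, where $\omega=\frac{1+\sqrt5}{2}$. The group $G=\{\pm1\}$ is maximal finite and $\mathcal F(G)=\Sigma$ has dimension $2$. Since $\omega^2+(1-\omega)^2=3$, the forms correspond to the triples
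$$(a,b,c)=(F[1],F[\omega],F[1-\omega])\quad\mbox{ with }\quad b+c=3a .$$
On $\mathcal R$ we have $bc\geq b+c-1\geq 2$. So $p\geq 2$, with equality only for $(1,1,2)$ and $(1,2,1)$. These triples are the form $F[s+t\omega]=s^2+t^2$ and its Galois conjugate, and both lie in $\mathcal R$. The sum $a+b+c=4a$, on the other hand, is minimal on the whole segment between them. The midpoint of this segment is the form $\frac12\trace_{K/\QQ}(x^2)$. Its only minimal vectors are $\pm1$, and its class spans $\Sigma$.

\end{document}
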